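# Extending 1-Planar and Upward Planar Drawings with Few Missing Vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parameterized complexity of completing a drawing of a subgraph $H$ of a graph $G$ to a drawing of $G$ in the same style. The parameter $\kappa$ is the number of vertex and edge deletions that turn $G$ into $H$. We obtain two lower bounds.

- First, 1-Planar Drawing Extension is W[1]-hard with respect to $\kappa$, even if $H$ is a connected induced subgraph of $G$. The problem has been known to be in XP since 2020, and its fixed-parameter tractability was open.
- Second, Upward Planarity Extension is W[1]-hard, even with respect to the total number of missing edges. Hence a recent fixed-parameter algorithm for connected instances does not generalize to arbitrary ones, unless FPT = W[1].

Under the Exponential Time Hypothesis, neither problem can be solved in $f(\kappa)\,n^{o(\sqrt\kappa)}$ time.

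## 1 Introduction

A solution that is almost complete need not be easy to finish. In graph drawing, this is studied through *extension problems*. The input is a triple $\langle G,H,\Gamma_H\rangle$, where $\Gamma_H$ is a drawing of a subgraph $H$ of $G$, and the question is whether $G$ has a drawing of a given style that contains $\Gamma_H$. The problem takes linear time for planar drawings [1], but it is NP-hard for planar straight-line drawings [16] and for level planar drawings [3].

For the hard variants, one hopes for efficient algorithms when little is missing. The usual parameters are the number $k$ of edges of $G$ that are not in $H$, and the *vertex+edge deletion distance*

$$\kappa=|V(G)\setminus V(H)|+|E(G[V(H)])\setminus E(H)|.$$

The second is much less restrictive, since a single missing vertex may have many edges.

We consider two styles. A drawing is *1-planar* if each edge is crossed at most once. A drawing of a directed graph is *upward planar* if it has no crossings and each edge rises strictly from its tail to its head. The corresponding problems are 1-Planar Drawing Extension (1PE) and Upward Planarity Extension (UPE). Both inherit NP-hardness from the recognition problems [13, 14].

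**Related problems.** Eiben, Ganian, Hamm, Klute, and Nöllenburg studied 1PE with $H$ connected. They proved that it is fixed-parameter tractable with respect to $k$ [10], and solvable in polynomial time for each fixed $\kappa$ [11]. They asked whether it is fixed-parameter tractable with respect to $\kappa$. In 2026, Chekan, Ganian, and Korchemna [4] singled this out as arguably the most prominent open question on the parameterized complexity of extension problems.

The UPE problem was introduced by Da Lozzo, Di Battista, and Frati [7], who gave an $O(n\log n)$-time algorithm for $st$-graphs. Chekan et al. [4] proved that UPE is fixed-parameter tractable with respect to $\kappa$ if $G$ and $H$ are connected, and asked whether this remains true for disconnected $H$.

Fixed-parameter algorithms for instances with few missing edges are also known for simple drawings with few crossings [12] and for orthogonal drawings with few bends [2]. Extending stack layouts is NP-hard already for $\kappa=2$ [8].

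**Our contributions.** In Section 3 we answer the question of Eiben et al. in the negative: 1PE is W[1]-hard with respect to $\kappa$.

In Section 4 we show that UPE, as defined in [7], is W[1]-hard with respect to both $k$ and $\kappa$. In our instances $G$ is disconnected too. We do not settle the intermediate case in which $G$ is connected and $H$ is not.

Both reductions share a feature with arguments of Da Lozzo et al. [7]. An undrawn edge matters only through its left-to-right position on certain lines, and once these positions are known, the regions in between can be completed independently. In their NP-hardness proof, a position that is left free stores an unknown order. In ours, it stores a number: a missing path of constant length has to pass through one of many predrawn openings.

In 1-planar drawings, the regions on the two sides of the path read this number by counting. In upward planar drawings, it is read through two obstructions that also appear in [7], namely reachability and left-to-right order. The replacement of a vertex by a short vertical edge occurs in [7] too.

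Other ingredients have precedents as well. Zigzag paths confined to channels resemble the plugs of Brückner and Rutter [3]. Grids with shortcuts in selected places are used by Chitnis, Hajiaghayi, and Marx [5]. Encoding choices by tight capacities is a standard device; see, e.g., [9].

## 2 Preliminaries

Edges are drawn as polygonal arcs that contain no vertex in their interior. Two edges meet only at common ends or at proper crossings. The vertices and edges of $H$ are *predrawn*, and the other ones are *missing*. We denote the size of an instance by $n$. We refer to [6] for FPT, XP, W[1], and the Exponential Time Hypothesis (ETH).

### 2.1 Grid Tiling

An instance of Grid Tiling consists of integers $r,N\ge 2$, given in unary, and a set $S_u\subseteq\{0,\dots,N-1\}^2$ for each cell $u$ of an $r\times r$ array. Two cells are *neighbors* if they share a side. Pairs chosen for two horizontal neighbors are *compatible* if their first coordinates agree. Pairs chosen for two vertical neighbors are compatible if their second coordinates agree. A *solution* is a choice of $s_u\in S_u$ for each $u$ such that all neighbors have compatible pairs.

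**Theorem 1 (Marx [15]; see [6, Chapter 14]).** *Grid Tiling is W[1]-hard with respect to $r$. Unless ETH fails, it has no $f(r)\,N^{o(r)}$-time algorithm for any computable function $f$.*

### 2.2 Simplifications

We now describe two ways of restricting where the missing edges can go.

A *floor plan* is a connected simple graph $P$ with a planar drawing, whose edges are divided into *walls* and *doors*. For $G\supseteq P$, a drawing of $G$ that extends the one of $P$ is *legal* if it is 1-planar and no wall is crossed.

**Lemma 1.** *Given a floor plan $P$ and a graph $G\supseteq P$, one can construct in polynomial time an instance of 1PE that is positive if and only if $G$ has a legal drawing. This instance has a connected predrawn graph and the same missing vertices and edges.*

*Proof.* For each wall $xy$, add two predrawn vertices $x'$ and $y'$, very close to the wall and on opposite sides of it. Add an edge $x'y'$ that crosses the wall and an edge $xx'$ that runs alongside it. The predrawn graph is connected and its drawing is 1-planar.

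Every wall is now crossed, so deleting the added vertices from a 1-planar extension leaves a legal drawing. Conversely, in a legal drawing nothing missing meets the interior of a wall. Hence a homeomorphism of the plane that fixes the drawing of $P$ can push the missing part away from the added pieces. ∎

Next, let $D$ be a directed graph with an upward planar drawing. We speak of its *nodes* and *arcs*. Thicken the drawing to a narrow open polygonal neighborhood $R$ with no horizontal sides. The boundary of $R$, with each side directed upwards, is an upward planar drawing of a union of cycles.

Cut $R$ across each arc by a horizontal segment, called the *gate* of the arc. The gates divide $R$ into *chambers*, one for each node. A gate belongs to the chamber above it.

**Lemma 2.** *The chambers visited by an upward curve in $R$ correspond to the nodes of a directed path in $D$.*

*Proof.* The curve changes chamber only at a gate, and it crosses the gate from below. Thus it moves from the chamber of the tail of an arc to the chamber of its head. ∎

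## 3 1-Planar Drawings

In this section we prove the following.

**Theorem 2.** *The 1PE problem is W[1]-hard with respect to $\kappa$, even if $G$ and $H$ are connected and $H$ is an induced subgraph of $G$. Unless ETH fails, it has no $f(\kappa)\,n^{o(\sqrt\kappa)}$-time algorithm for any computable function $f$.*

*Proof.* Consider an instance of Grid Tiling and let $W=N^4$. For a pair $s=(a,b)$ and neighbors $u,w$, define

$$c(s)=N^2(aN+b),\qquad x_{uw}(s)=\begin{cases}aN&\text{if $u,w$ are horizontal neighbors,}\\ b&\text{if $u,w$ are vertical neighbors.}\end{cases}$$

The function $c$ is injective, $0\le c(s)<W$, and $0\le x_{uw}(s)<N^2$. Pairs $s$ for $u$ and $s'$ for $w$ are compatible if and only if $x_{uw}(s)=x_{wu}(s')$.

We construct a floor plan $P$. All its edges are walls unless stated otherwise, and walls are subdivided as needed.

**Rooms.** Draw the $r\times r$ array as an array of square *rooms*, colored as a chessboard. The *direction* of a black room is clockwise, and that of a white room is counterclockwise. Thus two neighbors give the same direction to their shared side.

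In the middle of each room $u$, draw a cycle. Its interior is the *home* $C_u$. For each neighbor $w$ of $u$, draw a path, called a *spoke*, from the cycle to the first corner of the side shared with $w$.

The spokes divide the part of the room outside the cycle into faces $F_{uw}$, one for each neighbor $w$. The boundary of $F_{uw}$ contains the side shared with $w$, a spoke preceding it, a spoke following it, and a subpath of the cycle. We call this subpath the *inner path* of $F_{uw}$ and orient it in the direction of $u$.

Mark $W$ internal vertices of every spoke and of every shared side as *terminals*. On every inner path, turn $2W$ edges into doors, called *plain doors*.

**Tunnels.** To insert a *tunnel* into a path, take a wall of the path whose ends are not terminals. Replace it by two paths of length two, each made of one door and one wall. The tunnel is the new face between them.

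The *position* of a tunnel on an inner path is the number of plain doors that precede it. The position of a tunnel on a shared side is the number of terminals that precede it. We insert tunnels as follows:

- on the side shared by $u$ and $w$, at the positions $0,N,\dots,(N-1)N$ if they are horizontal neighbors, and at the positions $0,1,\dots,N-1$ otherwise;
- on the inner path of $F_{uw}$, at the position $c(s)+x_{uw}(s)$ for each $s\in S_u$.

Finally, inside each home $C_u$, attach a triangle to one vertex of the cycle. Exactly one edge of the triangle is a door. Its interior $Z_u$ contains a vertex $z_u$, joined to the triangle by one wall.

**The missing part.** For each room $u$, add a vertex $v_u$ adjacent to $z_u$ and to all the terminals on the spokes and on the shared sides of $u$. For each two neighbors $u$ and $w$, add a path with six edges between $v_u$ and $v_w$, called a *barrier*.

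The resulting graph $G$ is connected and has size $O(r^2N^4)$. It contains $P$ as an induced subgraph, and it has $r^2+10r(r-1)$ missing vertices. By Lemma 1 and Theorem 1, it remains to show that $G$ has a legal drawing if and only if the Grid Tiling instance has a solution.

For the first direction, fix a legal drawing.

**Claim 1.** *Each vertex $v_u$ lies in $C_u$. Every plain door of room $u$ is crossed by an edge from $v_u$ to a terminal.*

*Proof.* The vertex $z_u$ is incident only to the face $Z_u$, whose only door leads to $C_u$. Hence $v_u$ lies in $Z_u$ or in $C_u$. No terminal is incident to either face, so from $Z_u$ no terminal can be reached with one crossing. Thus $v_u\in C_u$.

No terminal is incident to a tunnel either. Therefore each edge from $v_u$ to a terminal crosses a plain door of $u$, and different edges cross different doors. If $u$ has $m$ neighbors, there are $2Wm$ such edges and $2Wm$ such doors. ∎

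**Claim 2.** *The barrier between $v_u$ and $v_w$ visits, in this order, $C_u$, a tunnel, $F_{uw}$, a tunnel, $F_{wu}$, a tunnel, and $C_w$. It is not crossed by any missing edge.*

*Proof.* By Claim 1, the barrier goes from $C_u$ to $C_w$ and crosses no plain door. Without plain doors, going from one home to another requires crossing at least six doors. The only routes from $C_u$ to $C_w$ with exactly six are the stated ones. The barrier has six edges, so it takes such a route, and each of its edges spends its one crossing on a door. ∎

Let $w_1,\dots,w_m$ be the neighbors of $u$, listed in the direction of $u$, with indices modulo $m$. Write $F_i=F_{uw_i}$. Let $d_i$ and $x_i$ be the positions of the tunnels used by the barrier on the inner path and on the shared side of $F_i$, respectively.

**Claim 3.** *The difference $d_i-x_i$ does not depend on $i$.*

*Proof.* Consider the $W$ terminals on the spoke preceding $F_i$. Let $c_i$ be the number of them whose edge to $v_u$ passes through $F_i$. The other $W-c_i$ edges pass through $F_{i-1}$.

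The barrier splits $F_i$ into two parts. The *front* part is incident to $d_i$ plain doors, to the preceding spoke, and to $x_i$ terminals of the shared side. The *rear* part is incident to the other $2W-d_i$ plain doors, to the following spoke, and to the other $W-x_i$ terminals of the shared side.

By Claims 1 and 2, each plain door carries an edge that ends in the part it enters. Hence

$$d_i=c_i+x_i\qquad\text{and}\qquad 2W-d_i=(W-c_{i+1})+(W-x_i).$$

It follows that $c_i=d_i-x_i=c_{i+1}$ for every $i$. ∎

Let $\gamma$ be the common value of $d_i-x_i$. By the choice of the tunnels, for each $i$ there is a pair $s_i\in S_u$ such that

$$\gamma=c(s_i)+\delta_i,\qquad\text{where }\delta_i=x_{uw_i}(s_i)-x_i.$$

Since $r\geq 2$, the room $u$ has both a horizontal and a vertical neighbor. For a horizontal neighbor, $\delta_i$ is a multiple of $N$, and hence so is $\gamma$. For a vertical neighbor, $|\delta_i|<N$, which now forces $\delta_i=0$. Hence $\gamma$ is a multiple of $N^2$.

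Since $|\delta_i|<N^2$ for all $i$, every $\delta_i$ is zero. As $c$ is injective, all the pairs $s_i$ coincide with a single pair $s_u\in S_u$, and $x_i=x_{uw_i}(s_u)$.

Consequently, for any neighbors $u$ and $w$, both $x_{uw}(s_u)$ and $x_{wu}(s_w)$ equal the position of the tunnel used on their shared side. The pairs $s_u$ therefore form a solution.

For the second direction, let the pairs $s_u$ form a solution. In each face $F_{uw}$, route the barrier through the tunnels at position $x=x_{uw}(s_u)$ on the shared side and at position $c(s_u)+x$ on the inner path. By compatibility, $u$ and $w$ select the same tunnel on their shared side. Place the five internal vertices of the barrier in the five faces that it visits between the two homes.

On each spoke of $u$, assign $c(s_u)$ terminals to the following face and the others to the preceding face. Each front or rear part then has exactly as many plain doors as it has terminals to serve. No terminal lies on the inner path, so the doors can be joined to these terminals by nested curves inside the part.

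Finally, place $v_u$ in $C_u$ and connect it by a star to the doors it uses, including the door of $Z_u$. Each missing edge crosses exactly one door and nothing else, and no door is crossed twice. The drawing is legal. ∎

## 4 Upward Planar Drawings

A missing edge in an upward planar drawing uses up no capacity, so the counting of Section 3 is not available. We build a plane directed graph $D$ out of *boxes* and *cables*, and confine the missing part to the region $R$ of Lemma 2.

### 4.1 Boxes and Cables

Fix an integer $q\ge1$, and let $[\alpha,\beta]$ denote the point $(\alpha-\beta,\alpha+\beta)$. Each box is based on a grid of such points, whose arcs increase $\alpha$ or $\beta$ by one. These arcs are upward, and neither coordinate decreases along a directed path.

A *port* of a box is a sequence of $2q+1$ boundary nodes, with *labels* $x=-q,\dots,q$ in clockwise order. There are three kinds of boxes. The table gives the node with label $x$ in each port, where $h=q+\frac12$.

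| Box | Nodes $[\alpha,\beta]$ | Port 1 | Port 2 | Port 3 | Port 4 |
|---|---|---|---|---|---|
| crossing | integers $-q\le\alpha,\beta\le q$ | $[x,q]$ | $[q,-x]$ | $[-x,-q]$ | $[-q,x]$ |
| fork | as above, with $\alpha+\beta\ge0$ | $[x,q]$ | $[q,-x]$ | $[-x,x]$ | none |
| test | $\alpha,\beta\in\{-h,-h+1,\dots,h\}$ | $[x-\frac12,h]$ | $[h,-x-\frac12]$ | $[-x+\frac12,-h]$ | $[-h,x+\frac12]$ |

Ports 1 and 2 lie on the upper left and upper right sides, respectively. Port 3 of a fork is called its *stem*.

A test has additional structure. Its grid has a *square* $(i,j)$ centered at $[i,j]$, for all integers $-q\le i,j\le q$. Some squares with both $i$ and $j$ even are declared *special*.

We split every grid node of a test into a lower and an upper copy, shifted vertically by $-\frac14$ and $+\frac14$ and joined by an arc. The incoming arcs enter the lower copy, and the outgoing arcs leave the upper copy. Both copies keep the name $[\alpha,\beta]$. In each special square we then add two nodes:

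- a sink, at distance $\frac18$ below the center, with arcs from the lower copies of the left and right corners;
- a source, at distance $\frac18$ above the center, with arcs to the upper copies of the left and right corners.

The drawing remains upward planar.

A *cable* joins two ports of different boxes by $2q+1$ disjoint parallel polygonal *strands* with no horizontal segments. It leaves ports 1 and 2 upwards and the other ports downwards. Since the labels run clockwise at both ends, it joins the label $x$ to the label $-x$.

We put nodes $t_0,\dots,t_m$ at the local extrema in the interior of each strand and direct all its pieces upwards. Thus $t_0,\dots,t_m$ are alternately sources and sinks. The nodes $t_0$ and $t_m$ are counted as nodes of the boxes next to them.

A *network* $D$ is a crossing-free arrangement of boxes and cables with the following properties:

1. Every port has exactly one cable, except that a stem may have none.
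2. Any two boxes are joined by at most one cable.
3. There is an integer $\ell\ge4$ such that $m\in\{\ell,\ell+1\}$ for every cable.

A network defines an instance of UPE. The predrawn part consists of the boundary of $R$ and of some isolated vertices, called *anchors*. The missing part is as follows.

- Each crossing and each fork has one missing vertex, which *owns* all the ports of the box. It has an edge to an anchor placed at the highest grid node.
- Each test has two missing vertices. The vertex $\sigma$ owns ports 1 and 2, and has an edge to an anchor at the highest grid node. The vertex $\tau$ owns ports 3 and 4, and has an edge from an anchor at the lowest grid node.
- Each cable has a *link*, which is a path $(v,p_0,\dots,p_m,v')$ between the owners of its two ports. The missing vertex $p_i$ is a sink if $t_i$ is a sink, and a source otherwise.

In any extension the missing part lies in $R$, because each of its components contains an anchor. We denote by $\varphi(v)$ the node whose chamber contains $v$. By Lemma 2, for each missing edge $(v,v')$ there is a directed path from $\varphi(v)$ to $\varphi(v')$ in $D$, possibly of length zero.

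**Lemma 3.** *In any extension, $\varphi$ maps the missing vertices of each box to nodes of that box. Moreover, each cable has a strand such that $\varphi(p_i)=t_i$ for $i=0,\dots,m$.*

*Proof.* Every $t_i$ is a source or a sink. Hence a directed path with at least one arc either stays in one box or is a single arc between consecutive nodes of a strand. The edges at the anchors now give the first statement.

Write a link as $(p_{-1},p_0,\dots,p_{m+1})$. For $s=0,\dots,m+1$, let *step* $s$ be the move from $\varphi(p_{s-1})$ to $\varphi(p_s)$. Traversing a strand takes at least $\ell$ steps, and there are only $m+2\le \ell+3<2\ell$ steps. So the link cannot pass through a third box, and it traverses a strand of its own cable.

Thus there are steps $s_1<\dots<s_m$ such that step $s_i$ moves from $t_{i-1}$ to $t_i$. The edge and the arc involved have the same orientation, so $s_i\equiv i\pmod 2$. This gives $s_1\ge1$ and $s_m\le m$, and hence $s_i=i$ for all $i$. ∎

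By Lemma 3, an extension selects a label at each port that has a cable, and the labels at the two ends of a cable are opposite. For a given box, let $x_i$ be the label selected at port $i$.

**Lemma 4.** *In any extension, the following statements hold.*

*(a) In a crossing, $x_1+x_3\ge0$ and $x_2+x_4\le0$.*

*(b) Each fork $K$ can be given a value $\mathrm{val}(K)$ such that $x_2\le \mathrm{val}(K)\le x_1$. If the stem has a cable, then $x_3=-\mathrm{val}(K)$.*

*(c) In a test, if $x_1+x_3\le0$ and $x_2+x_4\ge0$, then both sums are zero and the square $(x_1,-x_2)$ is special.*

*Proof.* In a crossing there are directed paths from the selected node of port 3 to that of port 1, and from the selected node of port 4 to that of port 2. Comparing $\alpha$ along the first path and $\beta$ along the second gives (a).

In a fork with missing vertex $v$, some stem node $[y,-y]$ has directed paths to the selected nodes of ports 1 and 2. Indeed, we can take the selected stem node if the stem has a cable, and otherwise any stem node from which $\varphi(v)$ is reachable. Then $y\le x_1$ and $-y\le -x_2$, so $\mathrm{val}(K)=y$ gives (b).

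Statement (c) follows from the next claim.

**Claim 4.** *Every square $(i,j)$ with $x_1\le i\le -x_3$ and $-x_2\le j\le x_4$ is special.*

*Proof.* Take a closed topological disk $\Omega$ that closely surrounds the chambers of the test. Its boundary meets $R$ only in the gates through which the strands leave these chambers.

Follow the two links at $\tau$ until they reach such a gate. This gives a simple curve $\Lambda$ in $\Omega$, with its ends on $\partial\Omega$. The two links at $\sigma$ similarly give a curve $V$, which is disjoint from $\Lambda$.

The part of $\Lambda$ coming from port 3 follows a directed path on whose grid nodes $\alpha\ge -x_3+\frac12>i$. On the part coming from port 4, we have $\beta\ge x_4+\frac12>j$. Hence $\Lambda$ avoids the chambers of all the grid nodes with $\alpha<i$ and $\beta<j$. Symmetrically, $V$ avoids the chambers of all the grid nodes with $\alpha>i$ and $\beta>j$.

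Let $o^-$ and $o^+$ be the points of $\partial\Omega$ just below the lowest grid node and just above the highest one. Clockwise along $\partial\Omega$ we meet an end of $V$, then $o^+$, the other end of $V$, an end of $\Lambda$, then $o^-$, and the other end of $\Lambda$. Since the two curves are disjoint, the side of $\Lambda$ that contains $o^-$ is disjoint from the side of $V$ that contains $o^+$.

Suppose that $(i,j)$ is not special, so that the square contains no node or arc. From its center, go straight down to its bottom corner, then down along grid arcs to the lowest grid node, and then to $o^-$. This curve avoids $\Lambda$. The symmetric curve from the center to $o^+$ avoids $V$. Hence the center lies in both of the disjoint sides, a contradiction. ∎

Under the hypothesis of (c), the squares in Claim 4 form a nonempty rectangle. Special squares have even coordinates, so the rectangle consists of a single square. This proves (c). ∎

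We also need a converse.

**Lemma 5.** *Assign a label of absolute value less than $q$ to each port that has a cable, with opposite labels at the two ends of each cable. Suppose that:*

- *in every crossing and every test, $x_1+x_3=x_2+x_4=0$;*
- *in every test, the square $(x_1,-x_2)$ is special; and*
- *in every fork, $x_1=x_2$, and $x_3=-x_1$ if the stem has a cable.*

*Then the instance has an extension.*

*Proof.* Draw each link along the strand given by its labels.

In a crossing or a fork, place the missing vertex at $[x_1,-x_2]$ and route the link edges along the grid lines through this node. In a fork, this node is the stem node with label $-x_1$.

In a test, let $(i,j)=(x_1,-x_2)$. Place $\tau$ at the sink and $\sigma$ at the source inside this square. The edges from ports 4 and 3 follow the lines $\beta=j+\frac12$ and $\alpha=i+\frac12$ to the lower copies of the left and right corners, and then enter $\tau$. The edges from $\sigma$ go to the upper copies of these corners, and then follow the lines $\alpha=i-\frac12$ and $\beta=j-\frac12$ to ports 1 and 2.

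An edge to an anchor at the top of a box runs just to the right of the edge to port 1, and then along the upper left side of the grid. The edge from the anchor at the bottom of a test runs along the lower left side of the grid, and then just to the right of the edge from port 4. All these curves are upward, and they meet only at common ends. ∎

### 4.2 The Reduction

We now assemble the boxes.

**Theorem 3.** *The UPE problem is W[1]-hard with respect to the number $k$ of missing edges. Unless ETH fails, it has no $f(k)\,n^{o(\sqrt k)}$-time algorithm for any computable function $f$. The same statements hold with $\kappa$ in place of $k$.*

*Proof.* Consider an instance of Grid Tiling. Let $q=2N^2$, and encode a pair $s=(a,b)$ by the even number $e(s)=2(aN+b)<q$.

**Rings.** For each cell $u$, place eight forks $K_1,\dots,K_8$ clockwise on a cycle. For $i=1,\dots,4$, join the ports 1 of $K_{2i-1}$ and $K_{2i}$, and join the ports 2 of $K_{2i}$ and $K_{2i+1}$, where $K_9=K_1$. The stems of the four odd forks lie outside the cycle. We reserve one of them for each side of $u$.

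**Connectors.** For each two neighbors $u$ and $w$, take four forks $A,B',A',B$, in this left-to-right order. Put a test $T$ above them and a crossing $X$ below them, and add the following cables.

| Fork | Its port 1 is joined to | Its port 2 is joined to |
|---|---|---|
| $A$ | port 1 of $T$ | port 2 of $X$ |
| $B'$ | port 3 of $X$ | port 4 of $T$ |
| $A'$ | port 3 of $T$ | port 4 of $X$ |
| $B$ | port 1 of $X$ | port 2 of $T$ |

This is a plane $K_{2,4}$ that respects the clockwise order of the ports, with the stems of $A$ and $B$ in its outer face. Join the stem of $A$ to the reserved stem in the ring of $u$, and the stem of $B$ to the reserved stem in the ring of $w$. The special squares of $T$ are the squares $(e(s),-e(s'))$ with $s\in S_u$ and $s'\in S_w$ compatible.

The arrangement is planar and repeats a pattern with a constant number of boxes and cables. It can therefore be drawn with upright boxes and with a constant number of extrema per strand, by letting the cables wind around the boxes where needed. Inserting a zigzag adds two extrema to each strand of a cable, so we can ensure property 3 with a constant $\ell$.

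We obtain a network with $O(r^2)$ boxes and cables. Its UPE instance can be constructed in polynomial time and has $k,\kappa\in O(r^2)$. By Theorem 1, it remains to prove that the two instances are equivalent.

For the first direction, fix an extension. By Lemma 4(b), the values of two forks joined by their ports 1 have sum at most zero. The values of two forks joined by their ports 2 have sum at least zero. In the ring of $u$ we thus have

$$\mathrm{val}(K_1)\le-\mathrm{val}(K_2)\le \mathrm{val}(K_3)\le\dots\le-\mathrm{val}(K_8)\le \mathrm{val}(K_1).$$

Hence the odd forks have a common value $c_u$.

Consider the connector between $u$ and $w$. The cables at the stems give $\mathrm{val}(A)=-c_u$ and $\mathrm{val}(B)=-c_w$. Let $x_i$ and $y_i$ be the labels at the ports of $T$ and $X$, respectively. Applying Lemma 4(b) to the four forks yields

$$x_1\le c_u\le y_2,\qquad x_3\le y_4,\qquad y_1\le c_w\le x_2,\qquad y_3\le x_4.$$

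Together with Lemma 4(a), this gives

$$x_1+x_3\le y_2+y_4\le0\qquad\text{and}\qquad x_2+x_4\ge y_1+y_3\ge0.$$

By Lemma 4(c), we have $x_1+x_3=x_2+x_4=0$. So all the displayed inequalities are tight, and the special square $(x_1,-x_2)$ is $(c_u,-c_w)$. Thus $c_u$ and $c_w$ encode compatible pairs of $S_u$ and $S_w$. This holds for all neighbors, so the encoded pairs form a solution.

For the second direction, let the pairs $s_u$ form a solution, and set $c_u=e(s_u)$. In the ring of $u$, give the value $c_u$ to the odd forks and $-c_u$ to the even ones. In the connector between $u$ and $w$, give the values $-c_u,c_u,-c_w,c_w$ to $A,A',B,B'$, respectively.

Label ports 1 and 2 of each fork with its value, and its stem with the opposite value. Through the cables, $T$ receives the labels $(c_u,c_w,-c_u,-c_w)$ and $X$ receives the labels $(c_w,c_u,-c_w,-c_u)$. Lemma 5 now provides an extension. ∎

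## 5 Conclusions and Open Problems

We proved that extending a connected 1-planar drawing is W[1]-hard with respect to the vertex+edge deletion distance. Together with the XP algorithm of [11], this resolves the question of Eiben et al. We also proved that extending an arbitrary upward planar drawing is W[1]-hard with respect to the number of missing edges.

Two questions remain. First, is UPE fixed-parameter tractable with respect to $\kappa$ when $G$ is connected and $H$ is not? Our reduction uses many predrawn cycles that are incident to no missing edge.

Second, are the exponents in our lower bounds tight? In particular, can 1PE with $H$ connected be solved in $f(\kappa)\,n^{O(\sqrt\kappa)}$ time?
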